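\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[textwidth=15cm,textheight=22.7cm,centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Generalized Hyperbolicity Problem for Evolution Equations}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
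\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Generalized hyperbolicity for evolution equations]{Shadowing and Generalized Hyperbolicity\\ for Evolution Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a linear evolution equation with bounded growth on a Hilbert space has the shadowing property if and only if it admits a generalized exponential dichotomy. The equation may be nonautonomous and noninvertible, and time may run continuously or discretely over a line or a half-line. This gives a form of Perron's theorem that assumes neither uniqueness of bounded solutions nor closedness of the stable subspace. For $C_0$-semigroups, we deduce that generalized hyperbolicity is equivalent to a one-sided Gearhart--Pr\"uss condition and, for groups, to strong structural stability. Continuous time cannot be reduced to discrete time: we construct a $C_0$-group on~$\ell^1$ that is not generalized hyperbolic although each of its time-$t$ maps, $t\neq0$, is. The Hilbert space splitting is obtained by compressing the time variable to the space of square integrable trajectories.
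\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

This paper determines which linear evolution equations on a Hilbert space have the shadowing property. For the iterates of a single invertible operator, the answer was the subject of a conjecture, which we recall first.

Write $L(X)$ for the bounded linear operators on a Banach space~$X$ and $r(\cdot)$ for the spectral radius. Scalars are complex unless stated otherwise. An invertible $T\in L(X)$ is \emph{generalized hyperbolic} if $X=M\oplus N$ with closed subspaces $M$ and~$N$ such that
\[
T(M)\subseteq M,\qquad T^{-1}(N)\subseteq N,\qquad r(T|_M)<1,\qquad r(T^{-1}|_N)<1.
\]
The condition was introduced in~\cite{Ber} and named in~\cite{Cir}. It implies shadowing~\cite{Ber} and structural stability~\cite{BM}. Whether shadowing implies it was asked in \cite[Problem~5.0.3]{Dani} and \cite[Problem~F]{BCDFP}, and Pituk recently gave the following answer.

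\begin{theorem}[{\cite[Theorems~A and~B]{P}}]\label{thm:pituk}
An invertible operator on a separable Hilbert space has the shadowing property if and only if it is generalized hyperbolic. On some Banach spaces, there are invertible operators with the shadowing property that are not generalized hyperbolic.
\end{theorem}

Counterexamples were found independently by Messaoudi, Neto, Saavedra and Tsokanos~\cite{MNST}. The positive part of Theorem~\ref{thm:pituk} rests on the spectral description of shadowing in~\cite{DP} and on the existence of right resolvent functions near the unit circle. These tools concern one bounded operator. They do not apply to an equation
\begin{equation}\label{eq:ode}
u'(t)=A(t)u(t)
\end{equation}
whose coefficients are unbounded or depend on time. We now describe the setting that covers such equations.

Let $\G$ be $\R$ or~$\Z$, and let $J$ be $\G$ or $\G\cap[0,\infty)$. An \emph{evolution family} on~$J$ consists of operators $U(t,s)\in L(X)$, for $s\le t$ in~$J$, such that
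\[
U(t,t)=I,\qquad U(t,s)U(s,r)=U(t,r)\quad(r\le s\le t),
\]
the map $(t,s)\mapsto U(t,s)x$ is continuous for every $x\in X$, and
\begin{equation}\label{eq:K}
\|U(t,s)\|\le K\qquad\text{whenever $0\le t-s\le1$}
\end{equation}
for some $K\ge1$. The operators need not be injective or surjective. A \emph{trajectory} on an interval of~$J$ is a function~$u$ with $u(t)=U(t,s)u(s)$ for all $s\le t$ in that interval. Trajectories are continuous. A \emph{$\delta$-pseudotrajectory} is a function $y\colon J\to X$ with
\[
\|y(t)-U(t,s)y(s)\|\le\delta\qquad\text{whenever $0\le t-s\le 1$}.
\]
The family has the \emph{shadowing property} if to each $\epsilon>0$ there corresponds $\delta>0$ such that every $\delta$-pseudotrajectory~$y$ satisfies $\sup_{t\in J}\|y(t)-u(t)\|\le\epsilon$ for some trajectory~$u$ on~$J$. It satisfies \emph{Perron's condition} if, for every bounded continuous $f\colon J\to X$, there is at least one bounded $u\colon J\to X$ with
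\[
u(t)=U(t,s)u(s)+\int_s^tU(t,r)f(r)\,dr\qquad(s\le t).
\]
For $\G=\Z$, this equation is replaced by $u(n+1)=U(n+1,n)u(n)+f(n)$.

A \emph{generalized exponential dichotomy} for~$U$ consists of projections $P(t)\in L(X)$, with $M(t)=\ran P(t)$ and $N(t)=\ker P(t)$, linear maps $V(s,t)\colon N(t)\to N(s)$ for $s\le t$, and constants $C,\nu>0$, such that for $r\le s\le t$ in~$J$,
\begin{gather}
U(t,s)M(s)\subseteq M(t),\qquad U(t,s)V(s,t)=I_{N(t)},\qquad V(r,s)V(s,t)=V(r,t),\label{eq:ged1}\\
\|U(t,s)P(s)\|\le Ce^{-\nu(t-s)},\qquad \|V(s,t)(I-P(t))\|\le Ce^{-\nu(t-s)}.\label{eq:ged2}
\end{gather}
If $U$ is invertible, the conditions on~$V$ in~\eqref{eq:ged1} just say that $U(t,s)^{-1}N(t)\subseteq N(s)$. For sequences of invertible operators, this is the notion studied by Backes and Dragi\v{c}evi\'c~\cite{BD}; Tikhomirov~\cite{T1,T2} has developed it for nonlinear maps. An ordinary exponential dichotomy is the case in which $U(t,s)$ maps $N(s)$ bijectively onto~$N(t)$. A generalized exponential dichotomy implies shadowing (Lemma~\ref{lem:elementary}), which leads to the following question.

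\begin{problem}
Does every evolution family with the shadowing property admit a generalized exponential dichotomy? If the family is autonomous, can the splitting be taken independent of time?
\end{problem}

Since shadowing is equivalent to Perron's condition, the question belongs to the line of work that began with~\cite{Per}. The classical theorems there produce an ordinary dichotomy under an additional hypothesis. On the line, they assume that the bounded solution is unique~\cite{CL}. On the half-line, they assume that the initial values of bounded trajectories form a closed complemented subspace~\cite{MS,MRS}. In finite dimensions the second hypothesis is automatic, and Pliss~\cite{Pl} described what happens without the first. In a Hilbert space both can fail. For instance, the diagonal equation on~$\ell^2$ given by $u_n'=u_n$ for $t<n$ and $u_n'=-u_n$ for $t\geq n$ satisfies Perron's condition, but the initial values of its bounded forward trajectories form a dense proper subspace.

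The closest results without such hypotheses give up the splitting. The pseudo-hyperbolicity of~\cite{MNST} keeps the two decay estimates, but with an operator that need not be a projection and has no invariance property. For sequences of invertible operators on Banach spaces, Dragi\v{c}evi\'c and Pituk~\cite{DP2} characterize shadowing by a further weakening, which uses continuous homogeneous maps.

Our main theorem answers both parts of the problem on Hilbert spaces. Call $p\in\G$ a \emph{period} of a family~$U$ on~$\G$ if $U(t+p,s+p)=U(t,s)$ for all $s\le t$.

\begin{maintheorem}\label{thm:A}
Let $U$ be an evolution family on~$J$ acting on a real or complex Hilbert space. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $U$ has the shadowing property.
\item[(ii)] $U$ satisfies Perron's condition.
\item[(iii)] $U$ admits a generalized exponential dichotomy.
\end{enumerate}
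In this case, $C$ and~$\nu$ can be chosen to depend only on~$K$ and on the number~$\delta$ that corresponds to $\epsilon=1$. If $J=\G$, the dichotomy can be chosen so that $P(t+p)=P(t)$ and $V(s+p,t+p)=V(s,t)$ for every period~$p$ of~$U$.
\end{maintheorem}

The autonomous discrete case removes both separability and invertibility from the first assertion of Theorem~\ref{thm:pituk}. The splitting below is the established definition of generalized hyperbolicity for a noninvertible operator; see \cite[Section~3]{BB}.

\begin{corollary}\label{cor:operators}
Let $H$ be a Hilbert space and let $T\in L(H)$. Then $U(t,s)=T^{t-s}$ has the shadowing property on $\Z\cap[0,\infty)$, or equivalently on~$\Z$, if and only if $H=M\oplus N$ with closed subspaces such that $T(M)\subseteq M$, $r(T|_M)<1$, the restriction $T|_N$ is injective with closed range containing~$N$, and $r((T|_N)^{-1}|_N)<1$.
\end{corollary}

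We turn to autonomous equations in continuous time. Let $(T(t))_{t\ge0}$ be a $C_0$-semigroup with generator~$A$, viewed as the evolution family $U(t,s)=T(t-s)$. Shadowing for semigroups has been studied in~\cite{LM}. We call the semigroup \emph{generalized hyperbolic} if $X=M\oplus N$ with closed subspaces such that
\begin{itemize}
\item $T(t)M\subseteq M$ for all $t\ge0$, and $T(\cdot)|_M$ is exponentially stable;
\item there is an exponentially stable $C_0$-semigroup $S(\cdot)$ on~$N$ with $T(t)S(t)=I_N$ for all $t\ge0$.
\end{itemize}
For a group, necessarily $S(t)=T(-t)|_N$. A nonhyperbolic example is the translation group on $L^2(\R,e^{-2|x|}dx)$, split into functions supported on the two half-lines.

As in~\cite{P}, a \emph{right resolvent function} for~$A$ on an open set $\Omega\subseteq\C$ is a continuous map $R\colon\Omega\to L(X)$ with $\ran R(\lambda)\subseteq\dom A$ and
\[
(\lambda-A)R(\lambda)=I,\qquad R(\lambda)-R(\mu)=(\mu-\lambda)R(\lambda)R(\mu)\qquad(\lambda,\mu\in\Omega).
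\]
A $C_0$-group is \emph{strongly structurally stable} if to each $\epsilon>0$ there corresponds $\delta>0$ with the following property. Whenever $g\colon X\to X$ has supremum norm and Lipschitz constant at most~$\delta$, there is a homeomorphism~$h$ of~$X$ such that
\[
\sup_{x\in X}\|h(x)-x\|\le\epsilon,\qquad h\circ T(t)=\Phi_t\circ h\quad(t\in\R),
\]
where $\Phi_t$ is the flow formed by the mild solutions of $u'=Au+g(u)$.

\begin{maintheorem}\label{thm:B}
Let $(T(t))_{t\ge0}$ be a $C_0$-semigroup on a Hilbert space, with generator~$A$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The semigroup has the shadowing property on $[0,\infty)$, or equivalently on~$\R$.
\item[(ii)] The semigroup is generalized hyperbolic.
\item[(iii)] $A$ has a bounded right resolvent function on a strip $|\re\lambda|<\epsilon$.
\item[(iv)] The operators $i\omega-A$, $\omega\in\R$, have uniformly bounded linear right inverses.
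\end{enumerate}
If the semigroup extends to a group, they are also equivalent to
\begin{enumerate}
\item[(v)] The group is strongly structurally stable.
\end{enumerate}
\end{maintheorem}

The Gearhart--Pr\"uss theorem~\cite{G,Pr} says that uniformly bounded \emph{two-sided} inverses of $i\omega-A$ characterize hyperbolicity. Theorem~\ref{thm:B} identifies the splitting that corresponds to right inverses. Its new content lies in (ii) and~(iii). Passing from~(iv) to a spectral condition on~$T(1)$ is the usual Parseval argument, and the treatment of~(v) adapts the discrete time arguments of~\cite{BM,MNST}.

One might hope to obtain (ii) by splitting the time-one map. Alternatively, one might try to use~(iii), because right resolvent functions characterize generalized hyperbolic operators on every Banach space \cite[Theorem~C]{P}. Neither route works without Hilbert space geometry.

\begin{maintheorem}\label{thm:C}
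There is a $C_0$-group $(T(t))_{t\in\R}$ on~$\ell^1$, with generator~$A$, such that
\begin{enumerate}
\item[(a)] $T(t)$ is a generalized hyperbolic operator for every $t\neq0$, and the group has the shadowing property;
\item[(b)] on the strip $|\re\lambda|<1/2$, the kernels $\ker(\lambda-A)$ are one-dimensional and $A$ has a bounded right resolvent function;
\item[(c)] the group is not generalized hyperbolic.
\end{enumerate}
\end{maintheorem}

The counterexamples in~\cite{MNST,P} come from uncomplemented eigenspaces. The obstruction in Theorem~\ref{thm:C} is different: it is the unboundedness of the Hilbert transform on~$L^1$.

Here is the idea behind Theorem~\ref{thm:A}. Shadowing lets us write every vector as the sum of a vector with a decaying future and a vector with a decaying past. This decomposition is unique only up to the space~$\cB$ of square integrable trajectories, and the ambiguity must be removed consistently at all times. We compress multiplication by~$t$ to~$\cB$. The spectral measure of the resulting self-adjoint operator assigns times to the components of a trajectory. After a localization, it allows us to define $M(s)$ by the absence of late components and $N(s)$ by the absence of early ones. The compressed operator is borrowed from solid state physics, where Kivelson~\cite{Ki} and Nenciu and Nenciu~\cite{NN} used it to construct Wannier functions in one dimension.

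Section~\ref{sec:A} contains the proofs of Theorem~\ref{thm:A} and Corollary~\ref{cor:operators}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:BC}.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

For integers $n\in J$ and sequences $x=(x_n)$ in~$X$, put
\[
U_n=U(n+1,n),\qquad (Dx)_n=x_{n+1}-U_nx_n.
\]
We use two auxiliary conditions.
\begin{enumerate}
\item[(D)] $D$ maps $\ell^\infty(J\cap\Z,X)$ onto itself.
\item[(F)] There is $L\ge1$ such that, for all integers $m<n$ in~$J$ and all $f_m,\dots,f_{n-1}\in X$, there are $x_m,\dots,x_n\in X$ with $(Dx)_j=f_j$ for $m\le j<n$ and $\max_j\|x_j\|\le L\max_j\|f_j\|$.
\end{enumerate}
The first two lemmas are standard. We prove them because our families are noninvertible.

\begin{lemma}\label{lem:elementary}
On any Banach space, statements {\rm(i)--(iii)} of Theorem~\ref{thm:A} satisfy
\[
{\rm(iii)}\Rightarrow{\rm(D)}\Leftrightarrow{\rm(ii)},\qquad {\rm(D)}\Rightarrow{\rm(i)}\Rightarrow{\rm(F)}.
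\]
In the last implication one can take $L=\max\{1,K/\delta\}$, where $\delta$ corresponds to $\epsilon=1$.
\end{lemma}

\begin{proof}
Assume (iii). For bounded~$f$, the sums over $j\in J\cap\Z$
\[
x_n=\sum_{j<n}U(n,j+1)P(j+1)f_j-\sum_{j\ge n}V(n,j+1)(I-P(j+1))f_j
\]
are bounded by~\eqref{eq:ged2} and satisfy $Dx=f$ by~\eqref{eq:ged1}. This is~(D).

For $\G=\Z$, conditions (D) and~(ii) coincide. Let $\G=\R$. To derive (ii) from~(D), solve $(Dx)_n=\int_n^{n+1}U(n+1,r)f(r)\,dr$ and interpolate by the variation of constants formula. For the converse, let $(f_n)$ be bounded, with $f_{-1}=0$ on the half-line. Apply~(ii) to the function equal to $6(r-n)(n+1-r)U(r,n)f_{n-1}$ on $[n,n+1]$. The resulting bounded solution satisfies $u(n+1)=U_n(u(n)+f_{n-1})$, so $x_n=u(n)+f_{n-1}$ solves $Dx=f$.

Assume (D), and let $y$ be a $\delta$-pseudotrajectory. By the open mapping theorem, there is~$x$ with $(Dx)_n=y(n+1)-U_ny(n)$ and $\|x\|_\infty\le L'\delta$, where $L'$ depends only on~$U$. The trajectory with $u(n)=y(n)-x_n$ stays within $(1+KL')\delta$ of~$y$. This gives~(i).

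Finally, assume (i), and let $\|f_j\|\le\delta/K$ for $m\le j<n$. Put $f_j=0$ for $j\geq n$. Define $y_j=0$ for $j\le m$ and $y_{j+1}=U_jy_j+f_j$ for $j\ge m$, and set $y(t)=U(t,j)y_j$ on $[j,j+1)$. Then $y$ is a $\delta$-pseudotrajectory. If a trajectory~$u$ stays within~$1$ of~$y$, then $x_j=y_j-u(j)$ satisfies $(Dx)_j=f_j$ and $\|x_j\|\le1$. Scaling gives~(F).
\end{proof}

From now on in this section, $X=H$ is a Hilbert space. On $\ell^2(\Z,H)$, the adjoint of~$D$ is $(D^*g)_n=g_{n-1}-U_n^*g_n$.

\begin{lemma}\label{lem:l2}
If $J=\G$ and {\rm(F)} holds, then with $L_2=2L(4L+1)$,
\begin{equation}\label{eq:lower}
\|g\|_2\le L_2\|D^*g\|_2\qquad\text{for all $g\in\ell^2(\Z,H)$}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider finitely supported~$g$. Apply (F) on an interval containing its support, with $f_j=g_j/\|g_j\|$ when $g_j\ne0$ and $f_j=0$ otherwise. Extending $x$ by zero, we obtain
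\[
\|g\|_1=\langle Dx,g\rangle=\langle x,D^*g\rangle\le L\|D^*g\|_1.
\]
Fix $k\in\Z$ and put $\rho_n=e^{-\gamma|n-k|}$, where $e^\gamma-1=1/(2L)$. We have
\[
(D^*(\rho g))_n=\rho_n(D^*g)_n+(\rho_{n-1}-\rho_n)g_{n-1},\qquad |\rho_{n-1}-\rho_n|\le\frac{\rho_{n-1}}{2L}.
\]
The $\ell^1$ estimate for $\rho g$ therefore gives $\|\rho g\|_1\le2L\|\rho D^*g\|_1$. In particular,
\[
\|g_k\|\le2L\sum_ne^{-\gamma|n-k|}\|(D^*g)_n\|.
\]
Since $\sum_ne^{-\gamma|n|}=4L+1$, Young's inequality yields~\eqref{eq:lower}.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:main}
Let $U$ be an evolution family on~$\G$ acting on a Hilbert space~$H$, and suppose that~\eqref{eq:lower} holds. Then $U$ admits a generalized exponential dichotomy that has every period of~$U$ and whose constants depend only on $K$ and~$L_2$.
\end{proposition}

\begin{proof}
Assume first that $H$ is complex. By~\eqref{eq:lower}, the operator $D^*(DD^*)^{-1}$ is a right inverse of~$D$ on $\ell^2(\Z,H)$ of norm at most~$L_2$.

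Let $\cH=L^2(\G,H)$, with Lebesgue or counting measure. Intervals in the domain of a function are understood to be intersected with~$\G$. By~\eqref{eq:K}, a trajectory on $[t-1,t]$ satisfies
\begin{equation}\label{eq:point}
\|u(t)\|\le K\|u\|_{L^2[t-1,t)}.
\end{equation}
Hence the space
\[
\cB=\{\,u\in\cH: u\text{ is a trajectory on }\G\,\}
\]
is closed in~$\cH$. Let $\Pi$ be the orthogonal projection onto~$\cB$, and put $\Pi'=I-\Pi$. Let $\Theta$ be the self-adjoint operator $(\Theta v)(t)=tv(t)$ on~$\cH$. Set $a=1+K^2L_2$.

\begin{claim}\label{cl:theta}
There is a self-adjoint operator $\Theta_0$ on~$\cH$ that commutes with~$\Pi$ and satisfies
\begin{equation}\label{eq:groups}
\|e^{ik\Theta}-e^{ik\Theta_0}\|\le a|k|\qquad(k\in\R).
\end{equation}
It is given by $\Theta_0=\Pi\Theta\Pi+\Pi'\Theta\Pi'$ on $\dom\Theta$.
\end{claim}

\begin{proof}
Let $u\in\cB$ and $k\in\R$, and put $x_n=e^{ikn}u(n)$. Then
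\[
(Dx)_n=(e^{ik(n+1)}-e^{ikn})u(n+1),
\]
so $\|Dx\|_2\le K|k|\|u\|$ by~\eqref{eq:point}. Choose $z$ with $Dz=Dx$ and $\|z\|_2\le KL_2|k|\|u\|$. Let $w\in\cB$ be the trajectory with $w(n)=x_n-z_n$. For $t\in[n,n+1)$,
\[
e^{ikt}u(t)-w(t)=(e^{ikt}-e^{ikn})u(t)+U(t,n)z_n.
\]
Thus $\|e^{ik\Theta}u-w\|\le a|k|\|u\|$. Together with its adjoint, this estimate shows that
\begin{equation}\label{eq:offdiag}
\|\Pi'e^{ik\Theta}\Pi\|\le a|k|,\qquad\|\Pi e^{ik\Theta}\Pi'\|\le a|k|.
\end{equation}
In particular, $\|e^{ik\Theta}\Pi-\Pi e^{ik\Theta}\|\le2a|k|$. For $v\in\dom\Theta$, it follows that
\[
\|(e^{ik\Theta}-I)\Pi v\|\le|k|\,(\|\Theta v\|+2a\|v\|).
\]
By Fatou's lemma, $\Pi v\in\dom\Theta$. So $\Theta_0$ is defined on $\dom\Theta$ and commutes with~$\Pi$.

Dividing~\eqref{eq:offdiag} by $|k|$ and letting $k\to0$, we get $\|\Pi'\Theta\Pi v\|\le a\|\Pi v\|$ and $\|\Pi\Theta\Pi'v\|\le a\|\Pi'v\|$. The two vectors on the left are orthogonal, and their sum is $(\Theta-\Theta_0)v$. Hence $\Theta-\Theta_0$ extends to a bounded symmetric operator of norm at most~$a$. Therefore $\Theta_0$ is self-adjoint, and Duhamel's formula gives~\eqref{eq:groups}.
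\end{proof}

Let $E$ be the spectral measure of~$\Theta_0$. Its values commute with~$\Pi$, so they preserve~$\cB$. For $u\in\cB$, the vector $E(\Delta)u$ may depend on values of~$u$ far from~$\Delta$. The next claim corrects this.

\begin{claim}\label{cl:gamma}
There are $R>0$, depending only on~$a$, and a linear map $\Gamma\colon\cH\to\cB$ with $\|\Gamma\|\le1$ such that
\begin{enumerate}
\item[(a)] $\Gamma|_\cB$ is invertible on~$\cB$, and its inverse has norm at most~$2$;
\item[(b)] $E(\Delta)\Gamma v=0$ whenever $\Delta\subseteq\R$ is an interval and $v$ vanishes on $\Delta+(-R,R)$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix a smooth real function $\varphi_1$ with compact support in $(-1/2,1/2)$ and $\|\varphi_1\|_2=1$. Put $R=2a\|\varphi_1'\|_2$ and $\varphi=R^{-1/2}\varphi_1(\cdot/R)$. Then $\|\varphi\|_2=1$ and $\|\varphi'\|_2=1/(2a)$. By the spectral theorem, the formulas
\[
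(Wv)(\sigma)=\varphi(\Theta-\sigma)v,\qquad(W_0v)(\sigma)=\varphi(\Theta_0-\sigma)v\qquad(\sigma\in\R)
\]
define isometries $W,W_0\colon\cH\to L^2(\R,\cH)$. With $\widehat\varphi(k)=\int e^{-ikx}\varphi(x)\,dx$, we have
\[
(Wv-W_0v)(\sigma)=\frac1{2\pi}\int_\R e^{-ik\sigma}\widehat\varphi(k)\,(e^{ik\Theta}-e^{ik\Theta_0})v\,dk.
\]
Plancherel's theorem and~\eqref{eq:groups} give $\|W-W_0\|\le a\|\varphi'\|_2=1/2$. Define
\[
\Gamma=\Pi W_0^*W.
\]
For $u\in\cB$, we have $\Gamma u-u=\Pi W_0^*(W-W_0)u$. So $\|\Gamma|_\cB-I_\cB\|\le1/2$, which proves~(a).

For $v,w\in\cH$,
\begin{equation}\label{eq:gamma}
\langle E(\Delta)\Gamma v,w\rangle=\int_\R\bigl\langle\varphi(\Theta-\sigma)v,\ \varphi(\Theta_0-\sigma)E(\Delta)\Pi w\bigr\rangle\,d\sigma.
\end{equation}
Let $v$ vanish on $\Delta+(-R,R)$. If $\varphi(\cdot-\sigma)$ vanishes on~$\Delta$, the second vector in the integrand is zero. Otherwise the support of $\varphi(\cdot-\sigma)$ lies in $\Delta+(-R,R)$, and the first vector is zero. This proves~(b).
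\end{proof}

For $s\in\G$, put
\[
E_s^+=E([s+R,\infty)),\qquad E_s^-=I-E_s^+.
\]
By Claim~\ref{cl:gamma}(b), every $v\in\cH$ satisfies
\begin{equation}\label{eq:local}
E_s^+\Gamma v=E_s^+\Gamma(\one_{[s,\infty)}v),\qquad E_s^-\Gamma v=E_s^-\Gamma(\one_{(-\infty,s+2R)}v).
\end{equation}
Define the vector spaces
\begin{align*}
\cM(s)&=\{\,u:\ u\text{ is a trajectory on }[s,\infty),\ u\in L^2[s,\infty),\ E_s^+\Gamma(\one_{[s,\infty)}u)=0\,\},\\
\cN(s)&=\{\,u:\ u\text{ is a trajectory on }\G,\ u\in L^2(-\infty,s],\ E_s^-\Gamma(\one_{(-\infty,s+2R)}u)=0\,\}.
\end{align*}
In the second definition, $\one_{(-\infty,s+2R)}u$ belongs to~$\cH$ by~\eqref{eq:K}. For $s\le t$, we have $E_t^+=E_t^+E_s^+$ and $E_s^-=E_s^-E_t^-$. With~\eqref{eq:local}, this gives
\begin{equation}\label{eq:nested}
u\in\cM(s)\ \Longrightarrow\ u|_{[t,\infty)}\in\cM(t),\qquad\qquad\cN(t)\subseteq\cN(s).
\end{equation}

\begin{claim}\label{cl:split}
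For all $s\in\G$ and $x\in H$, there is exactly one pair $(u^+,u^-)\in\cM(s)\times\cN(s)$ with $u^+(s)+u^-(s)=x$. It satisfies
\begin{equation}\label{eq:split}
\|u^+\|_{L^2[s,\infty)}+\|u^-\|_{L^2(-\infty,s]}\le c_1\|x\|,
\end{equation}
where $c_1$ depends only on $K$ and~$L_2$.
\end{claim}

\begin{proof}
\emph{Uniqueness.} Suppose that $u^+(s)+u^-(s)=0$. Then $u^-=-u^+$ on $[s,\infty)$, so $u^-\in\cB$. By~\eqref{eq:local} and the definitions of the two spaces, $E_s^+\Gamma u^-=E_s^-\Gamma u^-=0$. Hence $\Gamma u^-=0$. Claim~\ref{cl:gamma}(a) gives $u^-=0$, and then $u^+=0$.

\emph{Existence.} Let $n$ be the integer with $n-1<s\le n$. Choose $z\in\ell^2(\Z,H)$ with
\[
(Dz)_{n-1}=U(n,s)x,\qquad(Dz)_j=0\quad(j\ne n-1),\qquad\|z\|_2\le KL_2\|x\|.
\]
Let $v^-$ be the trajectory on~$\G$ with $v^-(j)=-z_j$ for the integers $j\le n-1$. Put $v^+(t)=U(t,s)x-v^-(t)$ for $t\ge s$. Then $v^+(s)+v^-(s)=x$, and $v^+(j)=z_j$ for the integers $j\ge n$. By~\eqref{eq:K}, the functions
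\[
\tilde v^+=\one_{[s,\infty)}v^+,\qquad\tilde v^-=\one_{(-\infty,s+2R)}v^-
\]
have norms at most $c_0\|x\|$ in~$\cH$, where $c_0$ depends only on $K$, $L_2$ and~$R$. By Claim~\ref{cl:gamma}(a), there is $b\in\cB$ with
\[
\Gamma b=E_s^+\Gamma\tilde v^+-E_s^-\Gamma\tilde v^-,\qquad\|b\|\le4c_0\|x\|.
\]
Put $u^+=v^+-b$ on $[s,\infty)$ and $u^-=v^-+b$ on~$\G$. Their values at~$s$ add up to~$x$. By~\eqref{eq:local},
\begin{align*}
E_s^+\Gamma(\one_{[s,\infty)}u^+)&=E_s^+\Gamma\tilde v^+-E_s^+\Gamma b=0,\\
E_s^-\Gamma(\one_{(-\infty,s+2R)}u^-)&=E_s^-\Gamma\tilde v^-+E_s^-\Gamma b=0.
\end{align*}
Thus $(u^+,u^-)\in\cM(s)\times\cN(s)$, and~\eqref{eq:split} holds with $c_1=10c_0$.
\end{proof}

In the notation of Claim~\ref{cl:split}, define $P(s)x=u^+(s)$. By uniqueness, $P(s)$ is a linear idempotent with range and kernel
\[
M(s)=\{u(s):u\in\cM(s)\},\qquad N(s)=\{u(s):u\in\cN(s)\}.
\]
By~\eqref{eq:point} and~\eqref{eq:split}, $\|I-P(s)\|\le Kc_1$. For $x\in N(t)$, there is exactly one $u\in\cN(t)$ with $u(t)=x$, and we put $V(s,t)x=u(s)$ for $s\le t$. The relations~\eqref{eq:ged1} now follow from~\eqref{eq:nested}.

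\begin{claim}\label{cl:decay}
The estimates~\eqref{eq:ged2} hold, with constants depending only on $K$ and~$c_1$.
\end{claim}

\begin{proof}
This is Datko's argument~\cite{Da}. Put $\theta=K^2c_1^2/(1+K^2c_1^2)<1$.

Let $u\in\cM(s)$, and write $m_+(t)=\|u\|^2_{L^2[t,\infty)}$ for $t\ge s$. By~\eqref{eq:nested}, the pair associated with $u(t)$ at time~$t$ is $(u|_{[t,\infty)},0)$. So~\eqref{eq:split} gives $m_+(t)\le c_1^2\|u(t)\|^2$. With~\eqref{eq:point}, we obtain
\[
m_+(t+1)\le c_1^2\|u(t+1)\|^2\le K^2c_1^2\,(m_+(t)-m_+(t+1)),
\]
that is, $m_+(t+1)\le\theta m_+(t)$. Hence, for $t\ge s+1$,
\[
\|u(t)\|^2\le K^2m_+(t-1)\le K^2c_1^2\,\theta^{\,t-s-2}\|u(s)\|^2.
\]
For $s\le t\le s+1$, we use~\eqref{eq:K}.

Now let $u\in\cN(t)$, and write $m_-(s)=\|u\|^2_{L^2(-\infty,s)}$ for $s\le t$. As before, $m_-(s)\le c_1^2\|u(s)\|^2$. Thus $m_-(s-1)\le c_1^2\|u(r)\|^2$ for $r\in[s-1,s)$. Integrating in~$r$ gives $m_-(s-1)\le c_1^2(m_-(s)-m_-(s-1))$, so $m_-(s-1)\le\theta m_-(s)$. Therefore
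\[
\|u(s)\|^2\le K^2m_-(s)\le K^2c_1^2\,\theta^{\,t-s-1}\|u(t)\|^2.
\]
Since the projections are uniformly bounded, \eqref{eq:ged2} follows with $\nu=-\frac12\log\theta$.
\end{proof}

Let $p$ be a period of~$U$, and put $(\tau v)(t)=v(t-p)$. The unitary operator~$\tau$ maps $\cB$ onto itself, and $\tau^{-1}\Theta\tau=\Theta+p$. Hence $\tau^{-1}\Theta_0\tau=\Theta_0+p$ and $\tau^{-1}E^\pm_{s+p}\tau=E_s^\pm$. A change of the variable~$\sigma$ in~\eqref{eq:gamma}, with $\Delta=\R$, shows that $\tau$ commutes with~$\Gamma$. So translation by~$p$ maps $\cM(s)$ onto $\cM(s+p)$ and $\cN(s)$ onto $\cN(s+p)$. Thus $P$ and~$V$ have period~$p$.

Finally, if $H$ is real, apply the construction to its complexification, where~\eqref{eq:lower} still holds. Complex conjugation commutes with $\Pi$, $\Theta$ and~$\Theta_0$, and hence with $E$ and~$\Gamma$. It therefore preserves $\cM(s)$ and~$\cN(s)$, so $P$ and~$V$ restrict to the real space.
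\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:elementary}, it remains to derive (iii) from~(F). If $J=\G$, this follows from Lemma~\ref{lem:l2} and Proposition~\ref{prop:main}, together with the assertions about constants and periods.

If $J$ is a half-line, extend $U$ to~$\G$ by
\[
U(t,s)=e^{t-s}I\quad(s\le t\le0),\qquad U(t,s)=e^{-s}U(t,0)\quad(s\le0\le t).
\]
The extension satisfies~\eqref{eq:K} with the constant~$eK$. It also satisfies~(F) with the same~$L$. Indeed, solve the equations with $j\ge0$ first, or start from $x_n=0$ if $n\le0$. Then continue backwards by $x_j=e^{-1}(x_{j+1}-f_j)$; the bound persists because $(L+1)/e\le L$. So the extension has a generalized exponential dichotomy, which we restrict to~$J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:operators}]
The stated splitting is a generalized exponential dichotomy, so it implies shadowing on both time sets. Conversely, shadowing on either set gives~(F), and (F) then holds on~$\Z$ because the family is autonomous. Lemma~\ref{lem:l2} and Proposition~\ref{prop:main} provide a constant projection~$P_0$, with range~$M_0$ and kernel~$N_0$, and an operator $S=V(0,1)\in L(N_0)$ such that
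\[
T(M_0)\subseteq M_0,\qquad TS=I_{N_0},\qquad r(T|_{M_0})<1,\qquad r(S)<1.
\]
The operator $S(I-P_0)T$ is a projection with kernel $M=T^{-1}(M_0)$ and range $N=S(N_0)$. Since $T(M)\subseteq M_0\subseteq M$, we have $r(T|_M)<1$. Moreover, $T$ maps $N$ bijectively onto the closed subspace $N_0\supseteq N$, with inverse~$S$. Hence $r((T|_N)^{-1}|_N)\le r(S)<1$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:B} and~\ref{thm:C}}\label{sec:BC}

We begin with a construction that works on any Banach space. Suppose that a semigroup is generalized hyperbolic, and let $P$ be the projection onto $M$ along~$N$. Define
\[
G(t)=T(t)P\quad(t\ge0),\qquad G(t)=-S(-t)(I-P)\quad(t<0).
\]
Then $\|G(t)\|\le Ce^{-\nu|t|}$ for some $C,\nu>0$. For $|\re\lambda|<\nu/2$, put
\begin{equation}\label{eq:laplace}
R(\lambda)x=\int_\R e^{-\lambda t}G(t)x\,dt.
\end{equation}
If $A_M$ and $A_S$ denote the generators of $T(\cdot)|_M$ and $S(\cdot)$, then $R(\lambda)$ is the resolvent of $A_M\oplus(-A_S)$ on $M\oplus N$. This operator is a restriction of~$A$, because for $x\in\dom A_S$,
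\[
\frac{T(t)x-x}{t}=T(t)\frac{x-S(t)x}{t}\longrightarrow-A_Sx\qquad(t\downarrow0).
\]
Consequently, $R$ is a right resolvent function for~$A$, bounded by $4C/\nu$, and
\begin{equation}\label{eq:range}
\ran R(\lambda)\subseteq(M\cap\dom A)+(N\cap\dom A).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $H$ denote the Hilbert space. We add the following condition to the list:
\begin{equation}\label{eq:adjoint}
\text{there is $c>0$ with }\|(i\omega-A^*)y\|\ge c\|y\|\text{ for all $\omega\in\R$ and $y\in\dom A^*$}.
\end{equation}

If~\eqref{eq:lower} holds, Proposition~\ref{prop:main} yields a dichotomy with all real periods. So $P$ is constant and $V(s,t)=S(t-s)$ for a semigroup~$S$ on $N=\ker P$. This semigroup is strongly continuous, because $s\mapsto S(-s)x$ is a trajectory. Thus \eqref{eq:lower} implies~(ii).

Shadowing on $[0,\infty)$ or on~$\R$ gives (F) on~$\Z$, and hence~\eqref{eq:lower}. Conversely, (ii) implies shadowing on both sets by Lemma~\ref{lem:elementary}. So (i) and~(ii) are equivalent. We have just seen that (ii) implies~(iii), and (iii) clearly implies~(iv). Taking adjoints shows that (iv) implies~\eqref{eq:adjoint}.

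\emph{Condition~\eqref{eq:adjoint} implies~\eqref{eq:lower}.} For $\vartheta\in\R$ and $y\in\dom A^*$, put
\[
z=e^{i\vartheta}T(1)^*y-y,\qquad v(t)=e^{i\vartheta t}T(t)^*\bigl(y+(1-t)z\bigr)\quad(0\le t\le1).
\]
Then $v(0)=v(1)$ and $v'-(i\vartheta+A^*)v=-e^{i\vartheta t}T(t)^*z$. Apply~\eqref{eq:adjoint} to each Fourier coefficient of~$v$. Parseval's identity gives $c\|v\|_{L^2(0,1)}\le K\|z\|$, and therefore
\[
\|T(1)^*y\|\le K\|T(\cdot)^*y\|_{L^2(0,1)}\le K^2(1+c^{-1})\|z\|.
\]
Since $\|y\|\le\|z\|+\|T(1)^*y\|$, the operators $e^{i\vartheta}T(1)^*-I$ are bounded below, uniformly in~$\vartheta$. Expanding in Fourier series on $\ell^2(\Z,H)$ gives~\eqref{eq:lower}. Hence (i)--(iv) and~\eqref{eq:adjoint} are equivalent.

For the rest of the proof, assume that the semigroup extends to a group.

\emph{Statement {\rm(ii)} implies {\rm(v)}.} For bounded continuous $f\colon\R\to H$, the convolution $G*f$ is a mild solution of $u'=Au+f$. It satisfies
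\[
\|G*f\|_\infty\le\frac{2C}{\nu}\|f\|_\infty,\qquad\|G*f\|_*\le\frac{4C}{\nu}\|f\|_*,\quad\text{where }\|f\|_*=\sup_te^{-\nu|t|/2}\|f(t)\|.
\]
Let the supremum norm and the Lipschitz constant of~$g$ be at most $\delta\le\nu/(8C)$. For each continuous $v\colon\R\to H$, the contraction principle gives a unique bounded continuous~$w$ with $w=G*g(v+w)$. Thus $\Psi(u)=u-G*g(u)$ is a bijection of $C(\R,H)$, with $\Psi^{-1}(v)=v+w$. It commutes with translations. Moreover, $u$ is a mild solution of $u'=Au+g(u)$ exactly when $\Psi(u)$ is a trajectory of the group. Hence
\[
h(x)=\Psi^{-1}(T(\cdot)x)(0)
\]
is a bijection of~$H$ with $h\circ T(t)=\Phi_t\circ h$ and $\|h(x)-x\|\le2C\delta/\nu$.

The inverse $h^{-1}(x)=x-\int G(-t)g(\Phi_tx)\,dt$ is continuous by dominated convergence. If $x_j\to x$, then $v_j=T(\cdot)x_j$ tends to $v=T(\cdot)x$ locally uniformly. Since $g$ is bounded and Lipschitz, the corresponding fixed points satisfy
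\[
\|w_j-w\|_*\le\frac{8C}{\nu}\|g(v_j+w)-g(v+w)\|_*\longrightarrow0.
\]
So $h$ is continuous, and (v) holds.

\emph{Statement {\rm(v)} implies~\eqref{eq:adjoint}.} Let $\delta$ correspond to $\epsilon=1$. Put $t_0=10/\delta$ and $K_0=\sup_{0\le t\le t_0}\|T(t)\|$, and choose $\eta>0$ with
\[
3\eta t_0K_0\le1,\qquad\eta(3K_0+1)\le\delta/2.
\]
If~\eqref{eq:adjoint} fails, there are $\omega\in\R$ and a unit vector $y\in\dom A^*$ with $\|(i\omega+A^*)y\|\le\eta$. For a mild solution of $u'=Au+f$ with continuous~$f$, the function $z=\langle u,y\rangle$ then satisfies
\begin{equation}\label{eq:scalar}
|z'-i\omega z-\langle f,y\rangle|\le\eta\|u\|.
\end{equation}
Define
\[
g(x)=\delta\,\frac{\langle x,y\rangle}{\max\{1,|\langle x,y\rangle|\}}\,y.
\]
Its supremum norm and Lipschitz constant are at most~$\delta$. Let $h$ be the corresponding conjugacy. By~\eqref{eq:scalar} with $f=0$, we have $|\langle3T(t)y,y\rangle-3e^{i\omega t}|\le1$ on $[0,t_0]$. So the solution $u(t)=h(3T(t)y)$ of the perturbed equation satisfies $1\le|z|\le5$ and $\|u\|\le3K_0+1$ there. Now~\eqref{eq:scalar} with $f=g(u)$ gives $\frac{d}{dt}|z|\ge\delta/2$. Thus $|z(t_0)|-|z(0)|\ge5$, a contradiction.
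\end{proof}

For Theorem~\ref{thm:C}, we use translations on a weighted version of Feichtinger's algebra~\cite{F}. A function in this space can be cut smoothly across a short interval, which is enough to split each time-$t$ map. A splitting for the whole group would behave like a sharp cut, and we show that no such cut is bounded.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\cA$ be the Wiener algebra of functions on~$\R$ with integrable Fourier transform, normed by $\|g\|_\cA=\frac1{2\pi}\|\widehat g\|_1$. This norm is submultiplicative and dominates the supremum norm. It is invariant under translation, reflection and multiplication by~$e^{i\xi x}$, $\xi\in\R$. Choose an even smooth function~$\chi$, with compact support in $(-1,1)$, whose translates $\chi_n=\chi(\cdot-n)$, $n\in\Z$, add up to~$1$. Define
\[
X=\Bigl\{f\in C(\R):\ \|f\|:=\sum_{n\in\Z}e^{-|n|}\|\chi_nf\|_\cA<\infty\Bigr\},\qquad T(t)f=f(\cdot+t).
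\]
Point evaluations are continuous on~$X$. Reflection is an isometry of~$X$. Multiplication by a smooth function that is constant near $+\infty$ and near~$-\infty$ is bounded on~$X$.

\begin{claim}\label{cl:space}
The space $X$ is isomorphic to~$\ell^1$, and $T(\cdot)$ is a $C_0$-group on~$X$. For every $b>0$, there is $C_b$ such that for $t\ge0$,
\begin{equation}\label{eq:onesided}
\begin{aligned}
\|T(t)f\|&\le C_be^{-t}\|f\|&&\text{if $f$ vanishes on $[b,\infty)$},\\
\|T(-t)f\|&\le C_be^{-t}\|f\|&&\text{if $f$ vanishes on $(-\infty,-b]$}.
\end{aligned}
\end{equation}
\end{claim}

\begin{proof}
Let $Y\cong\ell^1$ be the space of $4$-periodic functions with absolutely convergent Fourier series. Fix a smooth~$\psi$ with compact support in $(-2,2)$ that equals~$1$ on $[-1,1]$. Multiplication by~$\psi$ maps $Y$ boundedly into~$\cA$. If $g\in\cA$ is supported in $[-1,1]$, then $2\pi\widehat g=\widehat g*\widehat\psi$. Summing over the points of $\frac\pi2\Z$ shows that the $4$-periodization of~$g$ has $Y$-norm at most a constant times~$\|g\|_\cA$.

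Send $f\in X$ to the sequence of the periodizations of $e^{-|n|}\chi\,T(n)f$. This map $X\to\ell^1(\Z,Y)$ is bounded, and it has the bounded left inverse
\[
(g_n)\longmapsto\sum_ne^{|n|}(\psi g_n)(\cdot-n).
\]
So $X$ is isomorphic to an infinite-dimensional complemented subspace of~$\ell^1$. Every such subspace is isomorphic to~$\ell^1$ by Pe\l czy\'nski's theorem~\cite{Pe}.

Next, $\|\chi_nT(t)f\|_\cA\le\|\chi\|_\cA\sum_{|m-n-t|<2}\|\chi_mf\|_\cA$. Hence
\[
\|T(t)f\|\le4e^2\|\chi\|_\cA\sum_me^{-|m-t|}\|\chi_mf\|_\cA.
\]
This gives $\|T(t)\|\le4e^2\|\chi\|_\cA e^{|t|}$. If $f$ vanishes on $[b,\infty)$, only indices $m<b+1$ occur, and these satisfy $|m-t|\ge t+|m|-2(b+1)$. This proves the first estimate in~\eqref{eq:onesided}, and the second follows by reflection. The group is strongly continuous, because compactly supported functions are dense in~$X$ and translation is continuous in~$\cA$.
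\end{proof}

\begin{claim}\label{cl:ab}
Statements {\rm(a)} and {\rm(b)} hold.
\end{claim}

\begin{proof}
Fix $t>0$ and put $b=t/2$. Choose a smooth real function~$\zeta$ that equals $1$ on $(-\infty,-b]$ and $0$ on $[b,\infty)$, with $\zeta(x)^2+\zeta(-x)^2=1$. The folding operator of Coifman and Meyer~\cite{CM},
\[
(P_tf)(x)=\zeta(x)\bigl(\zeta(x)f(x)+\zeta(-x)f(-x)\bigr),
\]
is a bounded projection on~$X$. Functions in its range vanish on $[b,\infty)$, and every $f\in X$ that vanishes on $[-b,\infty)$ lies in its range. Likewise, functions in its kernel vanish on $(-\infty,-b]$, and every $f\in X$ that vanishes on $(-\infty,b]$ lies in its kernel. Therefore $T(t)$ preserves the range and $T(-t)$ preserves the kernel. By~\eqref{eq:onesided}, $T(t)$ is generalized hyperbolic, and so is its inverse. Taking $t=1$, we get~(D) and hence shadowing from Lemma~\ref{lem:elementary}. This proves~(a).

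Since point evaluations are continuous, each $u\in\dom A$ is differentiable with $Au=u'$. Let $|\re\lambda|<1/2$ and $e_\lambda(x)=e^{\lambda x}$. Then
\[
\|\chi_ne_\lambda\|_\cA=e^{n\re\lambda}\|\chi e_{\re\lambda}\|_\cA.
\]
So $e_\lambda$ belongs to~$X$, depends continuously on~$\lambda$, is bounded in norm on the strip, and spans $\ker(\lambda-A)$. By~\eqref{eq:onesided}, the operators
\[
R_0(\lambda)f=\int_0^\infty e^{-\lambda t}T(t)P_1f\,dt-\int_0^\infty e^{\lambda t}T(-t)(I-P_1)f\,dt
\]
are uniformly bounded right inverses of $\lambda-A$. Consequently,
\[
R_0(\lambda)f-(R_0(\lambda)f)(0)\,e_\lambda
\]
is the unique $u\in\dom A$ with $(\lambda-A)u=f$ and $u(0)=0$. This formula therefore defines the resolvent of the restriction of~$A$ to $\{u\in\dom A:u(0)=0\}$. It is bounded on the strip, which proves~(b).
\end{proof}

To prove~(c), suppose that the group is generalized hyperbolic. Let $M$, $N$, $P$, $G$ and~$R$ be as at the start of this section. For distinct $\xi,\eta\in\R$, the function $w=R(i\eta)e_{i\xi}$ solves $i\eta w-w'=e_{i\xi}$. Hence there is a scalar $\kappa(\xi,\eta)$ with
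\begin{equation}\label{eq:kappa}
i(\eta-\xi)R(i\eta)e_{i\xi}=e_{i\xi}-\kappa(\xi,\eta)e_{i\eta}.
\end{equation}
Evaluation at~$0$ shows that $\kappa$ is continuous off the diagonal.

\begin{claim}\label{cl:product}
$\kappa(\xi,\eta)\kappa(\eta,\xi)=1$ whenever $\xi\ne\eta$.
\end{claim}

\begin{proof}
By~\eqref{eq:range} and~\eqref{eq:kappa}, the subspace $Z=(M\cap\dom A)+(N\cap\dom A)$ contains $e_{i\xi}-\kappa(\xi,\eta)e_{i\eta}$ and $e_{i\eta}-\kappa(\eta,\xi)e_{i\xi}$. So it contains $(1-\kappa(\xi,\eta)\kappa(\eta,\xi))e_{i\xi}$, and it suffices to show that $e_{i\xi}\notin Z$.

Suppose that $e_{i\xi}=u+v$ with $u\in M\cap\dom A$ and $v\in N\cap\dom A$. Taking one-sided derivatives of the orbits gives $Au\in M$ and $Av\in N$. Thus
\[
(i\xi-A)u=-(i\xi-A)v\in M\cap N=\{0\}.
\]
So $\|T(t)u\|$ and $\|T(t)v\|$ are constant in~$t$. Exponential decay on $M$ and~$N$ forces $u=v=0$, which is impossible.
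\end{proof}

\begin{claim}\label{cl:integral}
There is $C_1$ such that
\[
\int_{|\eta-\xi|\ge1}\frac{|\kappa(\xi,\eta)|}{|\eta-\xi|}\,d\eta\le C_1\qquad\text{for all $\xi\in\R$}.
\]
\end{claim}

\begin{proof}
Put $p=Pe_{i\xi}$ and $q=e_{i\xi}-p$. Fix a smooth function~$\beta$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[1,\infty)$, and let $k=p-\beta e_{i\xi}$. Then $k=p$ on $[1,\infty)$ and $k=-q$ on $(-\infty,-1]$. For $n\ge2$,
\[
\|\chi_nk\|_\cA\le\|T(n)p\|\le Ce^{-\nu n}\|e_{i\xi}\|,\qquad\|\chi_{-n}k\|_\cA\le\|T(-n)q\|\le Ce^{-\nu n}\|e_{i\xi}\|.
\]
The three remaining terms $\|\chi_nk\|_\cA$, $|n|\le1$, are at most $e\|k\|$. Since $\|e_{i\xi}\|$ does not depend on~$\xi$, the function~$k$ is integrable and $\|\widehat k\|_1$ is bounded independently of~$\xi$.

Evaluating~\eqref{eq:laplace} at the point~$0$, we find
\[
(R(i\eta)e_{i\xi})(0)=\int_0^\infty e^{-i\eta x}p(x)\,dx-\int_{-\infty}^0e^{-i\eta x}q(x)\,dx.
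\]
This is the Fourier transform at~$\eta$ of $p-\one_{(-\infty,0)}e_{i\xi}$. By~\eqref{eq:kappa}, it equals $(1-\kappa(\xi,\eta))/(i\vartheta)$, where $\vartheta=\eta-\xi$. Integration by parts shows that the Fourier transform at~$\eta$ of $(\one_{(-\infty,0)}-\beta)e_{i\xi}$ is $(-1-\widehat{\beta'}(\vartheta))/(i\vartheta)$. Adding the two, we obtain
\[
\widehat k(\eta)=-\frac{\kappa(\xi,\eta)+\widehat{\beta'}(\eta-\xi)}{i(\eta-\xi)}.
\]
Because $\widehat{\beta'}$ is integrable, the claim follows.
\end{proof}

By Claim~\ref{cl:product}, $|\kappa(\xi,\eta)|+|\kappa(\eta,\xi)|\ge2$. For $\ell>1$, integrate over the symmetric set $\Omega_\ell=\{(\xi,\eta)\in[0,\ell]^2:|\xi-\eta|\ge1\}$. Claim~\ref{cl:integral} gives
\[
C_1\ell\ge\iint_{\Omega_\ell}\frac{|\kappa(\xi,\eta)|}{|\eta-\xi|}\,d\xi\,d\eta\ge\iint_{\Omega_\ell}\frac{d\xi\,d\eta}{|\eta-\xi|}=2(\ell\log\ell-\ell+1).
\]
This fails for large~$\ell$, which proves~(c). Finally, (a)--(c) are invariant under isomorphisms, so Claim~\ref{cl:space} transfers the example to~$\ell^1$.
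\end{proof}

\end{document}
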